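# Localization at infinite size in a fragmented Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the disordered pair-hopping chain fails to thermalize at strong disorder, uniformly in system size, in a large class of interacting Krylov subspaces. The class includes the subspace with a single pair of dipoles, for which exact diagonalization had suggested that localization might disappear in the thermodynamic limit. It also includes subspaces with $N^{1-\epsilon}$ mobile dipoles on $N$ sites. The spins remember their initial values at infinite time, and their time averages are exponentially localized integrals of motion. For a fixed number of dipoles, the mean entanglement entropy of the eigenstates is $O(\log^2N)$. No assumption on level statistics is made.

## I. Introduction

Whether disorder can prevent an interacting quantum system from thermalizing has been debated since many-body localization (MBL) was proposed [1,2]. A thermalizing system obeys the eigenstate thermalization hypothesis (ETH), and its eigenstates have volume-law entanglement. A localized system has quasi-local integrals of motion and never forgets its initial state. The two are hard to distinguish numerically, because the apparent transition drifts with system size [3] and a small thermal region may absorb its surroundings in an avalanche [4].

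Hilbert space fragmentation [5–7] offers another setting for this problem. Kinetic constraints split each symmetry sector into disconnected Krylov subspaces, some of which grow slowly with the length of the chain. Herviou, Bardarson and Regnault [8] used this to diagonalize the disordered pair-hopping model with up to 60 spins, and found signatures of an MBL transition in three families of subspaces. For the family with a single pair of dipoles, however, the critical disorder grew roughly linearly with the length. They asked whether this family thermalizes at every disorder strength in the thermodynamic limit.

Existing theorems do not decide the question. Imbrie's argument [9] and the recent proofs building on it [10,11] assume limited level attraction, an unproven bound on many-body level spacings. Unconditional localization is known for an Ising chain with a heavy tail of weak bonds [11], for the quantum sun model, whose couplings decay exponentially by construction [12], and for the XXZ chain in fixed energy intervals [13]. For general strongly disordered chains, only the absence of normal heat conduction is known unconditionally [14].

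We show that the answer is no, for the Hamiltonian and disorder distribution of Ref. [8]. The proof covers any fixed number of dipoles, as well as Cantor-like arrangements of $N^{1-\epsilon}$ dipoles. The disorder threshold depends on the family of subspaces but not on $N$.

Two ideas come from earlier work. Non-interacting stretches have been used as bottlenecks in chains whose interactions sit at fixed positions [15,16] (see also Ref. [17]). Time-averaged observables were proposed as integrals of motion in Ref. [18] and related to propagation bounds in Refs. [16,19]. Here the interactions are carried by mobile dipoles, so no stretch is non-interacting in advance. We show that the kinetic constraint keeps the dipoles out of suitable stretches on every length scale.

The paper is organized as follows. Section II introduces the model and Sec. III the Krylov subspaces. In Sec. IV we state and prove the localization bounds. Section V treats the entanglement entropy, and Sec. VI discusses what remains open. Four auxiliary derivations are given in the appendices.

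## II. Pair-hopping model in a random field

We consider $L=2N$ spins with open boundary conditions and

$$
H=\sum_{j=1}^{L-3}J_jX_j+\sum_{j=1}^{L}W_j\sigma^z_j,\qquad X_j=\sigma^+_j\sigma^-_{j+1}\sigma^-_{j+2}\sigma^+_{j+3}+\text{h.c.}\tag{1}
$$

The couplings are independent, with $J_j$ uniform in $[0.9,1.1]$ and $W_j$ uniform in $[-W,W]$. We write $\mathbb E$ for the disorder average and call the operators $X_j$ and $\sigma^z_j$ the *terms* of $H$. The spectrum is almost surely simple. Indeed, the discriminant of $H$ is a polynomial in the couplings, and it is nonzero for $J_j=0$ and generic fields.

Following Ref. [7], we group spins $2p-1$ and $2p$ into a *site* $p$. Its states are the pseudo-spins $\uparrow\,=10$, $\downarrow\,=01$ and the fractons $+=11$, $-=00$. We label them by the occupation $\nu_p$ of spin $2p-1$ and by a flag $f_p$, equal to 1 on fractons and 0 otherwise.

A Jordan–Wigner transformation of the $\nu_p$ alone defines fermions $c_p$ that commute with the flags. Every term is local in these variables, is even in the fermions, and conserves $\sum\nu_p$ on its support. Moreover:

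- $X_{2p-1}=(1-f_p)(1-f_{p+1})(c_p^\dagger c_{p+1}+\text{h.c.})$.
- $X_{2p}$ acts on sites $p,p+1,p+2$ and annihilates states with $f_{p+1}=0$.
- When $f_p=0$, the fields on site $p$ add up to $v_p(\nu_p-\frac12)$, with $v_p=2(W_{2p-1}-W_{2p})$.

For a matrix $g$ and a real vector $\phi$, write $\hat g=\sum g_{xy}c_x^\dagger c_y$ and $c(\phi)=\sum\phi(x)c_x$. If an interval $I$ contains no fracton, the part of $H$ supported in $I$ acts as $\hat h_I$ plus a constant. Here $h_I$ is the tridiagonal matrix with diagonal entries $v_p$ and hoppings $\gamma_p=J_{2p-1}$.

The normalized eigenvectors $\phi_\alpha$ of $h_I$, which we call orbitals, are localized. For $W\ge2.2$ and $x\le y$ in $I$, App. A gives

$$
\mathbb E\sum_\alpha|\phi_\alpha(x)|^{3/2}|\phi_\alpha(y)|^{1/2}\le3\,\theta^{\,y-x},\qquad\theta=\sqrt{2.2/W}.\tag{2}
$$

## III. Krylov subspaces

### A. Definition

The Krylov subspace $\mathcal K(\eta)$ of a configuration $\eta$ is spanned by the configurations that the $X_j$ connect to $\eta$. We consider configurations that are *words* in four letters: $\uparrow$, $\downarrow$, and the two-site dipoles $U=-+$ and $D=+-$. We say that $\uparrow$ and $U$ have type $\uparrow$, and that $\downarrow$ and $D$ have type $\downarrow$. The *rank* of a letter is its position among the letters of its type, counted from the left.

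Fix $M$ and two sets $R_\uparrow,R_\downarrow\subset\{1,\dots,M\}$, neither containing two consecutive integers. Let $\mathcal V$ be spanned by the words with $M$ letters of each type in which a letter of type $s$ is a dipole exactly when its rank lies in $R_s$. There are $N_d=|R_\uparrow|+|R_\downarrow|$ dipoles and $N=2M+N_d$ sites. A word is determined by its sequence of types, so $\dim\mathcal V=\binom{2M}{M}$.

To find the action of $X_j$, we list the occurrences of $1001$ and $0110$. If the four spins cover two sites, these are $\uparrow\downarrow$ or $\downarrow\uparrow$. Otherwise the middle two spins form a fracton. Inspecting its neighbors leaves the pairs $\downarrow\!U$, $U\!\downarrow$, $\uparrow\!D$, $D\!\uparrow$, $UU$ and $DD$, and the last two are excluded by the condition on $R_s$. The moves are therefore

$$
\uparrow\downarrow\ \leftrightarrow\ \downarrow\uparrow,\qquad U\!\downarrow\ \leftrightarrow\ \downarrow\!U,\qquad \uparrow\!D\ \leftrightarrow\ D\!\uparrow.\tag{3}
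$$

They preserve ranks, so every term preserves $\mathcal V$. The Krylov subspaces in $\mathcal V$ are labeled by the order in which the $U$'s and $D$'s appear (App. B).

### B. Subspaces with a fixed number of dipoles

With open boundaries, the families of Ref. [8] are generated by

$$
\Phi_n^m=(\uparrow\downarrow)^n\,[\,UD\,(\uparrow\downarrow)^n\,]^m,\qquad\Psi_n^1=\Phi_n^1,\qquad n\ge1.\tag{4}
$$

They correspond to $R_\uparrow=R_\downarrow=\{n+1,2(n+1),\dots,m(n+1)\}$. We show in App. B that

$$
\dim\mathcal K(\Psi_n^1)=\tfrac12\dim\mathcal V,\qquad\dim\mathcal K(\Phi_n^m)\ge b_m\dim\mathcal V,\tag{5}
$$

with $b_m>0$ independent of $n$.

### C. Subspaces with a growing number of dipoles

For an integer $q\ge1$, call a set of integers *$q$-porous* if, for every $k\ge1$, any $qk$ consecutive integers include $k$ consecutive integers outside the set. A set of $m$ points is $(m+1)$-porous.

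Porous sets can be large. For even $b\ge4$, take the positive even integers whose base-$b$ expansion avoids the digit $b-1$. The last $b^i$ integers of each aligned block of length $b^{i+1}$ lie outside this set, so it is $2b^2$-porous. It has of order $M^{\log(b-1)/\log b}$ elements up to $M$. Thus $N_d$ can exceed $N^{1-\epsilon}$ with $q$ depending only on $\epsilon$.

## IV. Localization in the Krylov subspaces

From now on we assume that $R_\uparrow$ and $R_\downarrow$ are $q$-porous and that

$$
W\ge\exp(4\times10^4\,q^2).\tag{6}
$$

The positive constants $C$ and $\kappa$ may change from line to line and depend only on $q$. We write $\operatorname{av}_\eta$ for the uniform average over the words of $\mathcal V$, and $\operatorname{av}_\psi$ for the average over the eigenstates of $H$ in $\mathcal V$. For any operator $Y$, set

$$
\|Y\|_2^2=\operatorname{av}_\eta\|Y\eta\|^2=\operatorname{av}_\psi\|Y\psi\|^2 .
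$$

With $O(t)=e^{iHt}Oe^{-iHt}$, define the time averages

$$
O^T=\frac1{2T}\int_{-\infty}^{\infty}e^{-|t|/T}O(t)\,dt,\qquad\bar O=\lim_{T\to\infty}O^T.\tag{7}
$$

Since the spectrum is simple, $\bar O\psi=\langle O\rangle_\psi\psi$ for each eigenstate. In particular, the $\bar\sigma^z_j$ commute with $H$ and with each other.

### A. Main result

**Theorem.** The following bounds hold for every system size and every spin $j$.

(i) *Memory.* Let $\eta_0$ be the word whose types alternate $\uparrow\downarrow\uparrow\downarrow\cdots$, as in Eq. (4). Then

$$
\mathbb E\,\big|\langle\eta_0|\bar\sigma^z_j|\eta_0\rangle-\langle\eta_0|\sigma^z_j|\eta_0\rangle\big|\le CW^{-\kappa}.\tag{8}
$$

(ii) *Polarized eigenstates.*

$$
\mathbb E\operatorname{av}_\psi\big(1-\langle\sigma^z_j\rangle_\psi^2\big)\le CW^{-\kappa},\qquad
\mathbb E\inf_t\operatorname{av}_\eta\langle\eta|\sigma^z_j(t)\sigma^z_j|\eta\rangle\ge1-CW^{-\kappa}.\tag{9}
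$$

(iii) *Local integrals of motion.* For every $r$ there is an operator $Y_r$, supported within $r$ sites of spin $j$, such that

$$
\mathbb E\,\|\bar\sigma^z_j-Y_r\|_2^2\le Ce^{-\kappa r}.\tag{10}
$$

(iv) *Entanglement.* The von Neumann entropy across any cut of the chain satisfies

$$
\mathbb E\operatorname{av}_\psi S(\psi)\le C'(N_d+1)\log^2N,\tag{11}
$$

where $C'$ depends only on $q$ and $W$.

Part (i) concerns a single Krylov subspace, however many dipoles it has. Parts (ii)–(iv) bound averages of nonnegative quantities. They therefore hold in any Krylov subspace $\mathcal K\subset\mathcal V$, with $C$ and $C'$ multiplied by $\dim\mathcal V/\dim\mathcal K$. By Eq. (5), they hold uniformly in $n$ in $\mathcal K(\Psi^1_n)$, and in $\mathcal K(\Phi_n^m)$ for each fixed $m$.

This answers the question of Ref. [8]. In $\mathcal K(\Psi_n^1)$, the infinite-temperature value of $\sigma^z_j$ tends to zero for all but $o(L)$ spins (App. B). The ETH would then require $\langle\sigma_j^z\rangle_\psi\to0$ in most eigenstates. Equation (9) instead gives values close to $\pm1$ once $W$ exceeds a threshold independent of $n$.

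The proof compares two time scales. We first show that a box of size $O(w)$ is isolated from the rest of the chain up to a time $\theta^{-w/4}$. We then show that time averages in the isolated box have converged long before that time.

### B. Fences and the light cone

Let $O$ be a term supported within two sites of a site $x$. For an integer $w\ge5$, let $r=300q^2w$ and let $\Lambda=\Lambda_w$ be the set of sites within distance $r$ of $x$. Let $H_\Lambda$ be the part of $H$ supported in $\Lambda$, and define $O_\Lambda(t)$ and $O^T_\Lambda$ using $H_\Lambda$.

Consider a boundary between two letters of a word, with $k_\uparrow$ and $k_\downarrow$ letters of each type to its left. We call it *clear* if

$$
\operatorname{dist}(k_\uparrow,R_\uparrow)>3w,\qquad\operatorname{dist}(k_\downarrow,R_\downarrow)>3w.\tag{12}
$$

The $w$ sites $F=\{a,\dots,b\}$ following a clear boundary carry no fracton. We call them a *fence*.

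A word is *$w$-regular* if it has a fence with $2w\le|a-x|\le r-2w$ on each side of $x$. No fence is required on a side where $\Lambda$ contains the end of the chain. Appendix C shows that $\eta_0$ is $w$-regular for all $w\ge5$, and that

$$
\operatorname{av}_\eta\mathbf 1(\eta\text{ is not }w\text{-regular})\le Ce^{-w/40}.\tag{13}
$$

We now prove that every $w$-regular word $\eta$ satisfies

$$
\mathbb E\,\|(O(t)-O_\Lambda(t))\eta\|^2\le768\,t^2\theta^{w-1}.\tag{14}
$$

*Decoupling.* Fix the fences of $\eta$, which do not depend on the disorder. For a fence $F$, let $P$ project onto the orbitals of $h_F$ with $|\phi_\alpha(a)|\ge|\phi_\alpha(b)|$. With $e_p$ the unit vector at site $p$, set

$$
\varepsilon_F^2=\|(1-P)e_a\|^2+\|Pe_b\|^2=\sum_\alpha\min\{\phi_\alpha(a)^2,\phi_\alpha(b)^2\}.
$$

Equation (2) gives $\mathbb E\,\varepsilon_F^2\le3\theta^{w-1}$.

Define $H'$ by deleting from $H$ all terms that touch a fence and adding, for each fence,

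$$
\hat h_F-\tfrac12\sum_{p\in F}v_p+\Big[\gamma_{a-1}c_{a-1}^\dagger c(Pe_a)+\gamma_b\,c_{b+1}^\dagger c\big((1-P)e_b\big)+\text{h.c.}\Big].\tag{15}
$$

On states with no fracton in $[a-1,b+1]$, this replacement is an error of norm at most $1.1\sqrt2\,\varepsilon_F\le2\varepsilon_F$. Define $H'_\Lambda$ from $H_\Lambda$ in the same way.

In $H'$, the orbitals in $P$ couple only to the left of their fence, and the others only to the right. Hence $H'$ is the sum of an inner part, between the fences, and an outer part. Both are even in the fermions, and they involve disjoint sets of modes and flags. The outer part therefore commutes with the inner part and with $O$. Since $H'_\Lambda$ has the same inner part, $H'$ and $H'_\Lambda$ generate the same evolution of $O$.

*The dipoles cannot reach the fences.* Let $N_F=\sum_{p<a}\nu_p$. By construction, $H'$ and $H'_\Lambda$ conserve the charges

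$$
Q_F=N_F+\hat P.
$$

Let $\mathcal T\subset\mathcal V$ be spanned by the words that have no fracton in the fences and have, to the left of each fence, as many $U$'s and as many $D$'s as $\eta$. The $Q_F$ commute with each other and preserve $\mathcal T$. Let $\mathcal S\subset\mathcal T$ be their spectral subspace defined by

$$
N_F(\eta)\le Q_F\le N_F(\eta)+w\quad\text{for each fence}.
$$

The operator $\hat P$ commutes with $N_F$ and satisfies $0\le\hat P\le w$. It follows that $\eta\in\mathcal S$, and that every vector of $\mathcal S$ is a combination of words $\eta'$ with $|N_F(\eta')-N_F(\eta)|\le w$.

On $\mathcal T$, the charge $N_F$ equals $k_\uparrow$ plus the fixed number of $D$'s to the left of $F$. The sum $k_\uparrow+k_\downarrow$ is also fixed. Both counts in $\eta'$ are therefore within $w$ of their values $k_s$ in $\eta$. A letter of $\eta'$ of type $s$ that meets $[a-1,b+1]$ then has rank in $[k_s-w,k_s+2w+1]$, and by Eq. (12) it is not a dipole. Thus no vector of $\mathcal S$ has a fracton in $[a-1,b+1]$.

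On such vectors, Eq. (15) only rearranges pseudo-spins within $[a-1,b+1]$, so it maps $\mathcal S$ into $\mathcal T$. The retained terms, including $O$, preserve $\mathcal T$ because they do not touch the fences. All these operators commute with the $Q_F$. Hence $\mathcal S$ is invariant under $H'$, $H'_\Lambda$ and $O$.

*Comparison of the evolutions.* Duhamel's formula now gives

$$
\big\|(e^{-iHt}-e^{-iH't})|_{\mathcal S}\big\|\le2|t|\sum_F\varepsilon_F,
$$

and likewise for $H_\Lambda$ and $H'_\Lambda$. Replacing the two exponentials in each Heisenberg evolution yields $\|(O(t)-O_\Lambda(t))\eta\|\le8|t|\sum_F\varepsilon_F$. Squaring and averaging proves Eq. (14).

### C. Time averages in a finite box

Let $G(\lambda)=G_0+\lambda O$ be a family of Hermitian $d\times d$ matrices with $\|O\|\le1$ and spectral projectors $P_E$. We use the following integrated form of second-order perturbation theory:

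$$
\int d\lambda\sum_{E\ne E'}\frac{\|P_EOP_{E'}\|_{\rm HS}^2}{|E-E'|}\le d^2.\tag{16}
$$

To prove it, let $\Sigma_k(\lambda)$ be the sum of the $k$ lowest eigenvalues. It is the minimum of $\operatorname{Tr}\Pi G(\lambda)$ over rank-$k$ projectors $\Pi$, so it is concave with slope in $[-k,k]$. On the open set where $E_k<E_{k+1}$,

$$
-\Sigma_k''=2\sum_{E\le E_k<E'}\frac{\|P_EOP_{E'}\|_{\rm HS}^2}{E'-E}.
$$

By concavity, the integral of this expression is at most $2k$. Every pair $E<E'$ occurs for at least one $k<d$, and summing over $k$ gives Eq. (16).

The average (7) multiplies $P_EOP_{E'}$ by $(1+\omega^2T^2)^{-1}$, where $\omega=E-E'$. For $T\le T'\le\infty$, the difference of the two multipliers vanishes at $\omega=0$, and its square is at most $1/(|\omega|T)$. Each term of $H$ has an independent coefficient with density at most 5. Applying Eq. (16) to that coefficient gives

$$
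\mathbb E\,\|O_\Lambda^{T'}-O_\Lambda^{T}\|^2\le5d^2/T.\tag{17}
$$

Here we bounded the operator norm by the Hilbert–Schmidt norm on the box, whose dimension $d\le4^{2r+1}$ satisfies $d^2\le e^{1700q^2w}$.

For $O=\sigma^z_j$, the density is $1/(2W)$. At most four hopping terms involve spin $j$, so $\|[H_\Lambda,O]\|_{\rm HS}^2\le81d$. We use Eq. (16) for $0<|\omega|\le\sqrt W$ and the commutator for $|\omega|>\sqrt W$. This gives, for every $T$,

$$
\mathbb E\,\|O-O^T_\Lambda\|^2\le\frac{d^2}{2\sqrt W}+\frac{81d}{W}\qquad(O=\sigma^z_j).\tag{18}
$$

### D. Infinite times

Set $T_w=\theta^{-w/4}$. Condition (6) implies $T_w\ge e^{(1700q^2+1)w}$, and hence, for $w\ge5$,

$$
d^2/T_w\le e^{-w},\qquad T_{w+1}^2\theta^{w-1}=\theta^{(w-3)/2}\le e^{-w}.
$$

Let $\eta$ be $w$-regular and $\Lambda=\Lambda_w$. Averaging Eq. (14) over time gives

$$
\mathbb E\|(O^T-O_\Lambda^T)\eta\|^2\le Ce^{-w}\qquad\text{for }T=T_w\text{ and }T=T_{w+1}.
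$$

Together with Eq. (17), this yields $\mathbb E\,\|(O^{T_{w+1}}-O^{T_w})\eta\|^2\le Ce^{-w}$.

If $\eta$ is regular at all scales from $w$ onward, we can sum these increments with Minkowski's inequality. The result is

$$
\mathbb E\,\|(\bar O-O_{\Lambda_w}^{T_w})\eta\|^2\le Ce^{-w}.\tag{19}
$$

By Eq. (13), the remaining words form a fraction at most $Ce^{-w/40}$, and for them the norm is at most 2. Therefore every term $O$ satisfies

$$
\mathbb E\,\|\bar O-O_{\Lambda_w}^{T_w}\|_2^2\le Ce^{-w/40}.\tag{20}
$$

Since $O_{\Lambda_w}^{T_w}$ is supported in $\Lambda_w$, this proves (iii).

Now take $O=\sigma_j^z$ and $w=\lfloor\log W/(8000q^2)\rfloor$. Then $w\ge5$ and $d^2\le W^{1/4}$, so the right side of Eq. (18) is at most $W^{-1/4}$. Combining this with Eq. (19) for $\eta_0$ proves (i). Combining it with Eq. (20) gives

$$
\mathbb E\|\sigma_j^z-\bar\sigma_j^z\|_2^2\le CW^{-\kappa}.
$$

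In the eigenbasis, $\|\sigma_j^z-\bar\sigma_j^z\|_2^2=\operatorname{av}_\psi(1-\langle\sigma_j^z\rangle_\psi^2)$ is the total weight of the off-diagonal matrix elements. The autocorrelation is at least one minus twice this weight at every time. This proves (ii).

## V. Entanglement entropy of the eigenstates

Part (ii) alone gives only a volume law with a small coefficient. To obtain (iv), we show that the integrals of motion fix all but $O((N_d+1)\log^2N)$ of the orbital occupations.

Let $\mathcal A=\{1,\dots,\ell\}$ with $\ell<N$. Moving the cut inside a site changes the entropy by at most $\log2$. Let $\phi_\alpha$ be the orbitals of $h=h_{\mathcal A}$, and let the *center* $x_\alpha$ be a site where $|\phi_\alpha|$ is largest. Set

$$
w=\lceil C_1\log^2N\rceil,\qquad r=300q^2w,\qquad T=T_w,\qquad\delta=e^{-w/160},
$$

with $C_1$ large, depending on $q$ and $W$.

By Eq. (2) and Markov's inequality, the bound $\sum_\alpha\phi_\alpha(x)^2\phi_\alpha(y)^2\le N^4\theta^{|x-y|}$ holds for all $x,y$ on an event $\mathcal G$ of probability at least $1-3N^{-2}$. On $\mathcal G$, the Cauchy–Schwarz inequality and $|\phi_\alpha(x_\alpha)|\ge N^{-1/2}$ give

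$$
\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le N^3\theta^{|x-y|/2},\qquad|\phi_\alpha(y)|\le N^3\theta^{|y-x_\alpha|/2}.\tag{21}
$$

*Integrals of motion away from the dipoles.* For $x\le\ell-r$, let $\Pi_x$ project onto the states with no fracton in the box $\Lambda=\Lambda_w$ around $x$. Let $O$ be either $\nu_x=(1+\sigma^z_{2x-1})/2$ or $X_{2x-1}$. The corresponding one-body matrix $o$ is $|x\rangle\langle x|$ or $|x\rangle\langle x+1|+\text{h.c.}$

The projector $\Pi_x$ commutes with $H_\Lambda$ and $O$, and on its range both are quadratic. Thus $\Pi_xO^T_\Lambda=\Pi_x\widehat{o^T_\Lambda}$, where $o_\Lambda^T$ is the time average under $h_\Lambda$.

Let $o^T$ and $\bar o$ be the averages under $h$. On $\mathcal G$, Duhamel's formula and Eq. (21) give

$$
\|o^T_\Lambda-o^T\|\le CTN^3\theta^{(r-1)/2}\le CN^3e^{-w}.
$$

The derivation of Eq. (17), applied to $h$, gives $\mathbb E\|o^T-\bar o\|^2\le5N^2/T$. Using Eq. (20), $\|\hat g\|\le N\|g\|$ and $\bar O\psi=\langle O\rangle_\psi\psi$, we obtain

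$$
\mathbb E\Big[\mathbf 1_{\mathcal G}\operatorname{av}_\psi\big\|\Pi_x(\widehat{\bar o}-\langle O\rangle_\psi)\psi\big\|^2\Big]\le CN^8e^{-w/40}.\tag{22}
$$

*A complete measurement on $\mathcal A$.* In an eigenstate $\psi$, measure all flags in $\mathcal A$ and all orbital occupations $s_\alpha\in\{0,1\}$. This is a measurement in an orthonormal basis of the subsystem, so the Shannon entropy of its outcome bounds $S(\psi)$ from above. The operator $\widehat{\bar o}$ takes the value $\operatorname{Tr}(oP_s)$, where $P_s=\sum_\alpha s_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$.

Given the flags, call a site $x$ *free* if $x\le\ell-r$ and its box contains no fracton. Call an outcome *typical* if

$$
|\operatorname{Tr}(oP_s)-\langle O\rangle_\psi|\le\delta
$$

for both observables at every free site. By Eq. (22), the mean probability that $\mathcal G$ fails or the outcome is atypical is at most $3N^{-2}+CN^9e^{-w/80}\le C/N$.

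*Counting typical outcomes.* Fix a realization in $\mathcal G$, an eigenstate and a pattern of flags. Call an orbital *near* if its center is within $3r$ of a fracton or of $\ell$. By Eq. (21), each orbital has at least half of its weight within $r$ of its center. Since $\sum_\alpha\phi_\alpha(y)^2=1$ at each site, there are at most $2(2N_d+1)(8r+1)$ near orbitals.

Suppose that two typical outcomes $s,s'$ agree on the near orbitals, and let $g=P_s-P_{s'}$. At a free site, typicality gives

$$
|g_{xx}|\le2\delta,\qquad|g_{x,x+1}|\le2\delta.\tag{23}
$$

At any other site, every orbital contributing to $g$ is centered at distance at least $r$ from $x$ and $x+1$. These entries are then at most $N^7\theta^r\le\delta$, so Eq. (23) holds everywhere.

Appendix D shows that Eqs. (21) and (23), together with $[g,h]=0$, force $\|g\|<1$. The eigenvalues of $g$ lie in $\{0,\pm1\}$, so $g=0$. A typical outcome is therefore determined by its flags and its near occupations.

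There are at most $(N+1)^{2N_d}$ patterns of flags and $4^N$ outcomes in total. Splitting the Shannon entropy according to whether the outcome is typical gives

$$
\mathbb E\operatorname{av}_\psi S(\psi)\le\log2+2N_d\log(N+1)+2(2N_d+1)(8r+1)\log2+\frac CN\,N\log4 .
$$

Since $r=O(\log^2N)$, this proves (iv).

## VI. Discussion and conclusions

We have shown that the Krylov subspace with one pair of dipoles remains localized in the thermodynamic limit at sufficiently strong disorder. The disorder needed to break the ETH and the volume law is bounded independently of the length, so it cannot keep growing in the way observed for short chains in Ref. [8]. The same holds for any fixed number of dipole pairs. Memory of the initial state survives even with $N^{1-\epsilon}$ dipoles.

The mechanism relies on the kinetic constraint. A dipole cannot overtake a pseudo-spin of its own type, so it can reach a fence only if charge first crosses that fence. Without dipoles, the fence is an Anderson insulator and lets almost no charge through. Porosity supplies fences whose width is proportional to the size of the region they enclose.

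The result has several limitations. The threshold (6) is unoptimized and far above the crossovers seen numerically. We prove neither Poisson level statistics nor the existence of an ergodic phase at weak disorder. The eigenstate bounds are averages, and Eq. (11) falls short of an area law by a factor $\log^2N$ even for a single pair. Finally, the families $\Phi_n^m$ with $n$ fixed and $m\to\infty$ have a positive density of dipoles and are not uniformly porous. Their localization remains open.

## Appendix A: Localization of the orbitals

We derive Eq. (2) by the standard fractional-moment method [20,21]. The case $x=y$ is immediate, so let $x<y$. If $z$ is the right end of $I$, set $\Delta_z=v_z-E$ and $\Delta_p=v_p-E-\gamma_p^2/\Delta_{p+1}$. Solving the eigenvalue equation from the right gives

$$
|\phi_\alpha(y)|=|\phi_\alpha(x)|\,Z(E_\alpha),\qquad Z(E)=\prod_{p=x+1}^{y}\frac{\gamma_{p-1}}{|\Delta_p|}.
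$$

This holds outside a finite set of energies. Neither that set nor $Z$ depends on $v_x$. The sum in Eq. (2) is thus $\sum_\alpha\phi_\alpha(x)^2Z(E_\alpha)^{1/2}$.

We have $dE_\alpha/dv_x=\phi_\alpha(x)^2$. By interlacing, the ranges of different eigenvalues, as functions of $v_x$, overlap at most at their endpoints. The density of $v_x$ is at most $1/(4W)$. Changing variables from $v_x$ to $E_\alpha$, a step in which the exceptional energies carry no weight, bounds the average over $v_x$ by

$$
\frac1{4W}\int_{|E|\le4W+2.2}Z(E)^{1/2}\,dE.
$$

For any real $u$, the density bound also gives

$$
\mathbb E|v_p-u|^{-1/2}\le\frac1{4W}\int_{-2W}^{2W}|s|^{-1/2}ds=\sqrt{2/W}.
$$

We integrate $v_{x+1},\dots,v_y$ in this order. Each variable appears in only one remaining factor of $Z$, so $\mathbb EZ(E)^{1/2}\le\theta^{y-x}$. Since $(8W+4.4)/(4W)\le3$, Eq. (2) follows.

## Appendix B: Structure and dimension of the Krylov subspaces

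Represent a word by the walk $\xi(y)=k_\uparrow-k_\downarrow$, where the counts refer to its first $y$ letters. A $U$ of rank $i$ precedes a $D$ of rank $i'$ exactly when $\xi(i+i'-1)>i-i'$. Fixing the order of the dipoles thus imposes upper and lower bounds on the walk at given times.

If $\xi$ and $\xi'$ obey these bounds, so does their pointwise minimum. Among the points where $\xi>\xi'$, one with largest $\xi$ is a peak of $\xi$. Lowering it by 2 keeps the walk between $\min(\xi,\xi')$ and $\xi$. This exchange preserves the order of the dipoles, so it is one of the moves (3). Repeating it connects both walks to their minimum. Each order therefore defines a single Krylov subspace.

For $\Psi_n^1$, the only condition is $\xi(2n+1)>0$. By the symmetry $\xi\to-\xi$, it selects half of the words, in agreement with the dimension $\binom{4n+1}{2n}$ computed in Ref. [8].

Given $\xi(2n+1)$, which is typically $O(\sqrt n)$, each half of the word is uniformly shuffled. Each letter thus has either type with probability $\frac12+o(1)$, and the dipoles typically lie within $O(\sqrt n)$ of the middle. Hence the infinite-temperature value of $\sigma^z_j$ tends to zero for all but $o(L)$ spins.

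For $\Phi_n^m$, the conditions are

$$
\xi\big(2k(n+1)-1\big)>0\quad(1\le k\le m),\qquad\xi\big((2k+1)(n+1)-1\big)\le n\quad(1\le k<m).
$$

As $n\to\infty$ at fixed $m$, the rescaled walk of a uniform word converges to a Brownian bridge. The second set of conditions then holds with probability tending to one. The probability of the first tends to the positive probability that the bridge is positive at the times $k/(m+1)$. The fraction of allowed words is also positive for each $n$, which proves Eq. (5).

## Appendix C: Existence of the fences

Consider the right of $x$, and suppose that $\Lambda_w$ does not contain the right end of the chain. Read the word from the left until site $x+2w$ is covered. At least $140q^2w$ letters remain. Call the next $140q^2w$ letters *balanced* if any $w$ consecutive ones include at least $w/4$ of each type. They are always balanced in $\eta_0$.

If they are balanced, $k_\uparrow$ runs through at least $35q^2w$ consecutive values along them. By porosity, $35qw$ consecutive values among these avoid $R_\uparrow$. Removing $3w$ values at each end leaves at least $29qw$. There is therefore a stretch of $28qw$ letters along which $\operatorname{dist}(k_\uparrow,R_\uparrow)>3w$.

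Along this stretch, $k_\downarrow$ runs through at least $7qw$ values, of which $7w$ consecutive ones avoid $R_\downarrow$. A central one gives a clear boundary. Each letter occupies at most two sites, so $2w\le a-x\le2w+2+280q^2w\le r-2w$, as required.

To estimate the probability of imbalance, we use Hoeffding's inequality [22]. For $k$ draws without replacement from a population of zeros and ones, the sample mean deviates from the population mean by at least $1/8$ with probability at most $2e^{-k/32}$.

First apply this to the last $k$ letters of a uniform word and sum over $k\ge140w$. Except with probability $Ce^{-4w}$, the unread part then has a fraction of type $\uparrow$ between $3/8$ and $5/8$.

The stopping rule depends only on the letters already read. Conditioned on them, the remaining types are therefore uniformly shuffled. Each of the at most $140q^2w$ windows fails the balance condition with probability at most $2e^{-w/32}$, so the total probability of imbalance is at most $Ce^{-w/40}$.

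The left of $x$ is treated in the same way by reading from the right. This is possible because $M$ is fixed, so ranks can be determined from either end. Equation (13) follows.

## Appendix D: Reconstruction of the orbital occupations

Let $g$ be as in Sec. V and set $\mu_k=\max_x|g_{x,x+k}|$. For $k\ge1$, the $(x,x+k)$ entry of $[g,h]=0$ reads

$$
\gamma_{x+k}\,g_{x,x+k+1}-\gamma_{x-1}\,g_{x-1,x+k}=(v_x-v_{x+k})\,g_{x,x+k}+\gamma_x\,g_{x+1,x+k}-\gamma_{x+k-1}\,g_{x,x+k-1},
$$

with $g_{0,y}=0$. The right side is at most $8W\mu_k+2.2\mu_{k-1}$ in modulus.

After multiplication by $\gamma_x\cdots\gamma_{x+k-1}$, the left side becomes $B_x-B_{x-1}$, where $B_x=g_{x,x+k+1}\,\gamma_x\cdots\gamma_{x+k}$ and $B_0=0$. Summing over $x$ and using $0.9\le\gamma_p\le1.1$ gives

$$
\mu_{k+1}\le10WN\,(11/9)^k\max(\mu_k,\mu_{k-1}).
$$

For $k\le5\log N$ we have $(11/9)^k\le N^2$. Starting from Eq. (23), we obtain in this range

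$$
\mu_k\le2\delta\,(10WN^3)^{5\log N}\le N^{-2},
$$

provided $C_1$ is large enough. For $k>5\log N$, Eq. (21) gives $\mu_k\le N^3e^{-k}\le N^{-2}$ directly. All entries of the symmetric matrix $g$ are therefore at most $N^{-2}$, and $\|g\|\le1/N<1$.
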